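# Deleting a maximal pair: a short proof of Dhand's chain theorems for Young's lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhand partitioned Young's lattice $L(m,n)$ into classes $Q_n(d_0,\dots,d_k)$, covered each class by "transversal" chains, and obtained symmetric chain decompositions of the generic classes. We derive these theorems from two elementary lemmas, one on deleting an adjacent pair of largest sum from a word and one on inserting such a pair. The proof uses no outside result, and it slightly weakens the genericity hypothesis.

## 1. The theorem

**Words.** A *word* is a sequence $a=(a_0,\dots,a_n)$ of nonnegative integers. We allow the empty word ($n=-1$), and entries outside the range $0,\dots,n$ are read as $0$. The *total*, *weight* and *spread* of $a$ are
$$|a|=\sum_i a_i,\qquad \operatorname{wt}(a)=\sum_i (n-2i)a_i,\qquad s(a)=\max_i\,(a_i+a_{i+1}).$$

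Recording the multiplicities of the parts $0,\dots,n$ identifies $L(m,n)$ with the words of length $n+1$ and total $m$. Its cover relations are the *steps*: a step of *colour* $i$ moves one unit from position $i-1$ to position $i$. Each step lowers the weight by $2$.

A *saturated chain* is a sequence of words joined by steps. It is *monotonic* if its colours weakly increase, and *symmetric* if the weights of its two ends sum to $0$. A *symmetric chain decomposition* (SCD) is a partition into symmetric saturated chains.

**Classes.** Put $k=\lfloor n/2\rfloor$. A subset of $\{0,\dots,n\}$ is *sparse* if it contains no two consecutive integers. Its size is then at most $k+1$. A *factorization* of $a$ is a multiset of nonempty sparse sets in which each $i$ occurs exactly $a_i$ times. Its *type* is $(d_0,\dots,d_k)$, where $d_j$ counts the members of size $j+1$.

The *signature* $\operatorname{sig}(a)$ is the type, among all factorizations of $a$, for which $(d_k,\dots,d_0)$ is lexicographically greatest. The class $Q_n(d_0,\dots,d_k)$ consists of the words of length $n+1$ with that signature. This is the definition by maximal factorizations in [2], since the sparse sets of size $j+1$ index the minimal generators of the ideal $I_{n,j}$ used there.

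Dhand also describes the classes by the tropical polynomials
$$f_r(a)=\min_{0\le\lambda_0\le\dots\le\lambda_{n-2r}\le r}\ \sum_{j=0}^{n-2r}a_{j+2\lambda_j}\qquad(0\le r\le k),$$
with $f_r=0$ for $r>k$. The description is
$$a\in Q_n(d_0,\dots,d_k)\iff f_r(a)=\sum_{j\ge r}(j+1-r)\,d_j\ \text{ for all } r\ge0. \tag{1}$$
We prove (1) along the way, so the theorem is established under either definition.

**Transversal chains.** Let $n\ge1$. A *maximal pair* of $a$ is a pair $(a_i,a_{i+1})$, with $0\le i<n$, whose sum is $s(a)$. Starting from such a pair, Dhand's algorithm moves units one at a time by one of two rules.

* *Right rule.* Move $a_i-a_{i+2}$ units from position $i$ to $i+1$. Stop if $i=n-1$; otherwise repeat on the new word with $i+1$ in place of $i$.
* *Left rule.* Move $a_{i+1}-a_{i-1}$ units from position $i+1$ to $i$. Stop if $i=0$; otherwise repeat on the new word with $i-1$ in place of $i$.

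The two runs from $a$ together form a *transversal chain* of $a$. Dhand starts at the leftmost or the rightmost maximal pair; our proof allows any maximal pair. For $n=0$ the transversal chain of $a$ is $\{a\}$.

**Theorem.** *Let $n,d_0,\dots,d_k\ge0$, and put*
$$Q=Q_n(d_0,\dots,d_k),\qquad Q'=Q_{n-2}(d_1,\dots,d_k),\qquad H=\sum_{j=1}^k j(n-2j)\,d_j .$$

**(A)** *The transversal chains of the words of $Q$ are monotonic saturated chains whose union is $Q$. If $d_0>0$, they partition $Q$.*

**(B)** *If $Q'$ has an SCD and $H\le 2d_0+1$, then $Q$ has an SCD. When $d_0>0$, the bound $H\le 2d_0+2$ suffices.*

For $n=0$ the class $Q$ is a single word of weight $0$, and there is nothing to prove. For $n=1$ the class $Q'$ consists of the empty word.

## 2. Earlier proofs and what is new

Stanley [8] conjectured that $L(m,n)$ has an SCD. This is known for $\min(m,n)\le4$ [6, 11], and Wen has given computer-assisted proofs for $\min(m,n)=5,6$ [10]. Apart from the last sentence of (B), the theorem above is Theorems A and B of Dhand [2]. Iterating (B) gives an SCD of the "generic part" of every $L(m,n)$.

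The proof in [2] has five stages:

1. It derives (1) from the irreducible decomposition of secant ideals and Conca's canonical tableaux [1].
2. It embeds $Q'$ in $Q$ by a computation with the $f_r$.
3. It checks by cases that each move of the algorithm preserves every $f_r$.
4. It returns to the tableaux to prove disjointness.
5. It peels rectangles to obtain (B).

Dhand later gave a second treatment of the transversal chains [3]. There the signature is defined recursively, by removing as many maximal pairs as possible at once. Its invariance is checked move by move, by following how runs of maximal pairs split and merge. Its agreement with the signature of [2] is stated in a remark. I know of no other proof of (A), and of no second proof of (B).

**What is new** is the proof of Lemma 1 below, together with the observation that it makes stages 1–4 unnecessary. One induction proves (1) and shows that deleting *any one* maximal pair removes the first entry of the signature. A transversal chain is the set of all ways to put such a pair back. So no move has to be checked for invariance, and disjointness says only that the result of the deletion is unique. Ideals, tableaux and runs of maximal pairs do not appear. We also obtain the bound $2d_0+2$, and we treat the case $d_0=0$ of (B), which the argument in [2] omits.

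Several ideas are borrowed, although everything is proved here. Removing and inserting maximal pairs goes back to O'Hara [7] and is used in [3]. The algorithm is also Warnaar's particle motion [9], for which Dousse, Jouhet and Konan [4] give a closed form comparable to (6) below. Inequality (3) is the easy half of Greene–Kleitman duality [5]. The final peeling of a rectangle is Dhand's.

## 3. Deleting a maximal pair

**Lemma 1.** *Statement (1) holds, and the entries of $\operatorname{sig}(a)$ sum to $s(a)$. If $b$ is obtained from $a$ by deleting any maximal pair, then*
$$\operatorname{sig}(a)=\bigl(s(a)-s(b),\ \operatorname{sig}(b)\bigr).$$

*Proof.* The index sets $\{j+2\lambda_j\}$ in the definition of $f_r$ are those whose $2r$ missing positions form intervals of even length. Hence, for $r\le k$, the number $f_r(a)$ is the least total that can remain after deleting two adjacent entries $r$ times in succession. In particular,
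$$f_r(a)\le f_{r-1}(b)\qquad(r\ge1). \tag{2}$$
A sparse set contains at most $r$ of the missing positions. So every factorization $F$ of $a$ satisfies
$$\sum_{S\in F}(|S|-r)_+\le f_r(a)\qquad(r\ge0), \tag{3}$$
where $x_+=\max(x,0)$. For $r>k$, both sides of (2) and (3) vanish.

Call $F$ *tight* if equality holds in (3) for all $r$. For a factorization of type $(d_0,\dots,d_k)$, the left side of (3) is $d_r+2d_{r+1}+3d_{r+2}+\cdots$, and these sums determine the type. A tight factorization has type $\operatorname{sig}(a)$: to compare it with a factorization of another type, apply (3) at the largest $r$ where the types differ. The first sentence of the lemma therefore follows from this claim:

> Every word $a$ has a tight factorization with $s(a)$ members.

We use induction on $n$. For $n\le0$, the only factorization will do. For $n\ge1$, let $(a_i,a_{i+1})$ be any maximal pair, let $d=s(a)$ be its sum, and delete it to obtain $b$. Maximality gives
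$$a_{i-1}\le a_{i+1},\qquad a_{i+2}\le a_i. \tag{4}$$
The only new adjacent sum in $b$ is $a_{i-1}+a_{i+2}\le d$, so $s(b)\le d$.

Take a tight factorization of $b$ with $s(b)$ members, and pad it with empty sets to make $d$ sets. Relabel their elements by the corresponding positions in $a$. No set contains both $i-1$ and $i+2$, because these positions are adjacent in $b$. By (4), we can therefore split the $d$ sets into two groups:

* a group of $a_{i+1}$ sets, including all those that contain $i-1$;
* a group of $a_i$ sets, including all those that contain $i+2$.

Add $i+1$ to each set of the first group, and $i$ to each set of the second. The sets remain sparse, and they form a factorization $F$ of $a$ with $d$ members. Every set has grown by exactly one element, so for $r\ge1$,
$$\sum_{S\in F}(|S|-r)_+=f_{r-1}(b)\ge f_r(a)$$
by (2). For $r=0$, both sides of (3) equal $|a|$. Thus $F$ is tight, which proves the claim. Its type is $(d-s(b),\operatorname{sig}(b))$, which proves the last assertion. ∎

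## 4. Inserting a maximal pair

Fix $n\ge1$ and $d\ge0$. For a word $b=(b_0,\dots,b_{n-2})$ with $s(b)\le d$, let $T(b)$ be the set of words of spread $d$ obtained by inserting two adjacent entries of sum $d$ into $b$.

**Lemma 2.** *The set $T(b)$ is a monotonic saturated chain $b^{(0)}\to\dots\to b^{(\ell)}$, where*
$$\ell=nd-2|b|,\qquad \operatorname{wt}(b^{(t)})=\operatorname{wt}(b)+\ell-2t.$$
*It is the transversal chain of each of its words, started at the inserted pair. Moreover,*
$$b^{(t)}=(d-t,\,t,\,b),\qquad b^{(\ell-t)}=(b,\,t,\,d-t)\qquad\text{for }0\le t\le d-s(b). \tag{5}$$

*Proof.* The words of $T(b)$ are
$$w_i(x)=(b_0,\dots,b_{i-1},\ d-x,\ x,\ b_i,\dots,b_{n-2}),\qquad 0\le i<n,\quad b_{i-1}\le x\le d-b_i, \tag{6}$$
since the bounds on $x$ say exactly that the two neighbouring sums are at most $d$.

For fixed $i$, these words form a segment of $d-b_{i-1}-b_i\ge d-s(b)$ steps, all of colour $i+1$. Each segment ends where the next begins:
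$$w_i(d-b_i)=(\dots,b_i,\ d-b_i,\ b_i,\dots)=w_{i+1}(b_i).$$
So $T(b)$ is a monotonic saturated chain with $\sum_{i=0}^{n-1}(d-b_{i-1}-b_i)=\ell$ steps. Its first and last segments give (5). Its first word $(d,0,b)$ has weight $nd+\operatorname{wt}(b)-2|b|$, which gives the weight formula.

At $w_i(x)$, the right rule moves $(d-b_i)-x$ units and the left rule moves $x-b_{i-1}$ units. Thus each rule runs to one end of the current segment and then continues along the neighbouring segment. Together they trace $T(b)$. ∎

For example, $b=1011$ and $d=2$ give
$$\underline{20}1011\to\underline{11}1011\to1\underline{02}011\to10\underline{11}11\to1011\underline{02}.$$

## 5. Proof of the theorem

Let $n\ge1$ and $d=d_0+\dots+d_k$. Every $b\in Q'$ has $s(b)=d-d_0$, by Lemma 1. It also has $|b|=\sum_j jd_j$, so all the chains $T(b)$ with $b\in Q'$ have the same length $\ell$.

### Part (A)

Let $b$ be obtained from $a$ by deleting a maximal pair. By Lemma 1, $a\in Q$ if and only if $s(a)=d$ and $b\in Q'$. Hence
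$$Q=\bigcup_{b\in Q'}T(b).$$
By Lemma 2, these sets are monotonic saturated chains, and they are exactly the transversal chains of the words of $Q$.

Now let $d_0>0$. A word $a\in Q$ cannot have two disjoint maximal pairs, because deleting one would leave the other and give $s(b)=d$. Two overlapping maximal pairs form a block $x,y,x$, and deleting either pair leaves the same word. So $a$ determines $b$, and the union is disjoint. ∎

### Part (B)

**The case $d_0>0$.** Assume $H\le 2d_0+2$. Let $c_0\to\dots\to c_h$ be a chain in an SCD of $Q'$, so that $\operatorname{wt}(c_u)=h-2u$. By (A), it suffices to find an SCD of $T(c_0)\sqcup\dots\sqcup T(c_h)$.

The word $c_0$ has a factorization with $d_j$ sparse sets of size $j$, for $1\le j\le k$. Such a set contributes at most $\sum_{p=0}^{j-1}(n-2-4p)=j(n-2j)$ to the weight. Therefore
$$h=\operatorname{wt}(c_0)\le H\le 2d_0+2.$$

Identify the word $c_u^{(t)}$ with the point $(u,t)$ of the grid $[0,h]\times[0,\ell]$. Lemma 2 gives three facts:

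* The point $(u,t)$ has weight $h+\ell-2(u+t)$.
* The move $(u,t)\to(u,t+1)$ is always a step.
* The move $(u,t)\to(u+1,t)$ is a step if $t\le d_0$ or $t\ge\ell-d_0$, by (5).

Partition the grid into the boundaries of the rectangles $[j,h-j]\times[j,\ell-j]$, for $0\le 2j\le\min(h,\ell)$. The $j$th boundary is the disjoint union of the path
$$(j,j)\rightsquigarrow(h-j,\,j)\rightsquigarrow(h-j,\,\ell-j)$$
and, if $2j<\min(h,\ell)$, the path
$$(j,\,j+1)\rightsquigarrow(j,\,\ell-j)\rightsquigarrow(h-j-1,\,\ell-j).$$
Here each arrow is a straight segment, possibly of length $0$.

The two ends of each path have opposite weights. The paths change $u$ only at $t=j$ or $t=\ell-j$, and only when $2j<h$, which forces $j\le d_0$. So all their moves are steps, and they form the required SCD.

**The case $d_0=0$.** Here $H\le1$. If $H=0$, then $d_j=0$ unless $2j=n$. The only sparse set that can occur is then $\{0,2,\dots,n\}$, so $Q$ is a single word of weight $0$. If $H=1$, then $n=3$ and $d_1=1$, and $Q$ is the symmetric chain $1010\to1001\to0101$. ∎
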